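\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}\quad}

\title{Testing the Solvability of Large Linear Systems\\ without Rank or Boundedness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

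\begin{document}
\maketitle

\begin{abstract}
We test whether $p$ linear inequalities in $d$ unknowns, with estimated coefficients, have a solution in a known polyhedron. Goff and Mbakop gave a bootstrap test that is uniformly valid when the number of estimated coefficients, the Hoffman constant and the norm of a solution are bounded and a variance condition holds. We construct a test that needs none of these restrictions and is computed from polynomially many linear programs. It agrees asymptotically with their test in the cases where they prove exact size. For sample means of $N$ observations, both $p$ and $d$ may grow exponentially. The test detects all systems at distance of order $\sqrt{\log(pd)/N}$ from solvability, which is the minimax rate. We also show that, near a system with many solutions, validity on the whole null can be incompatible with the local power of their test.
\end{abstract}

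\section{Introduction}

Specification tests and confidence sets in partially identified models often come down to deciding whether some linear restrictions can be met. If $Q$ denotes the data-generating process (DGP), the problem is to test
\begin{equation}\label{eq:null}
H_0:Q\in\cQ_0\quad\text{versus}\quad H_1:Q\in\cQ\setminus\cQ_0,
\end{equation}
where
\[
\cQ_0=\{Q\in\cQ\mid b(Q)\le A(Q)\eta\text{ for some }\eta\in\cX\}.
\]
Here $A(Q)\in\R^{p\times d}$ and $b(Q)\in\R^p$ collect the rows that involve estimated quantities. The known rows, of which there may be any number, define the nonempty polyhedron $\cX=\{\eta\in\R^d\mid b^k\le A^k\eta\}$.

\citet{GM}, henceforth GM, test \eqref{eq:null} by bootstrapping the value of a linear program (LP). Their Theorem 4.19 gives uniform size control, and exact size at a fixed DGP with a unique solution and a nondegenerate limit. Besides a uniform normal approximation, it imposes four restrictions. The number of estimated coefficients is bounded. So is the Hoffman constant of the coefficient matrix, and so is the norm of the smallest solution. Finally, certain dual solutions have variance bounded away from zero, unless a fixed constant is added to the critical value. GM ask whether a computationally feasible test can do with less than the second and third restrictions.

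We remove all four. Our test has the following properties (Theorem \ref{thm:main}).
\begin{enumerate}[i)]
\item It is uniformly valid under GM's sampling assumptions alone. For sample means it is also valid, under fourth moment conditions, when $p$ and $d$ are exponentially large.
\item It has high power against every system whose coefficients are at distance $C\sqrt{\log(pd)/N}$ from those of a solvable system. No test attains a better rate. For bounded data this covers the whole range $\log(pd)=o(N)$, with a more conservative tuning once $\log(pd)$ reaches order $N^{1/6}$.
\item In the cases where GM prove exact size, the two tests agree with probability tending to one. Exactness also extends to growing dimensions (Theorem \ref{thm:exact}).
\end{enumerate}
Each bootstrap draw requires only LPs, and their number is polynomial in $p$ and $d$.

Two later papers are closest to this one. \citet{Bai} allow the dimensions to grow, but they split the sample and keep a rank condition. \citet{BM} obtain uniform validity from the normal approximation alone when known constraints bound $\eta$. They solve a nonconvex program in each bootstrap draw, and they leave a tractable alternative as an open problem. Section \ref{sec:comp} gives a fuller comparison.

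The construction rests on two observations. First, the Hoffman constant is needed in GM to estimate a solution, because the variance of the residuals depends on it. We instead search for a solution separately in each bootstrap draw. Once the draw is fixed, this search splits into a short list of LPs. Second, an $\ell_1$ penalty on $\eta$ makes the value of an LP stable enough to have a Gaussian approximation in exponential dimension, whatever the constraints are (Proposition \ref{prop:clt}). A penalty of order $N^{-1/2}$ times a power of $\log(pd)$ suffices, while $N^{-1/2}$ itself does not.

The ideal test would be valid on the whole null and would lose no local power to GM's test anywhere, including at systems with many solutions. Proposition \ref{prop:imp} shows that no such test exists.

Section \ref{sec:ex} gives two examples and Section \ref{sec:test} defines the test. Section \ref{sec:main} states the results, which are proved in the appendix.

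\subsection{Notation}
For vectors and matrices alike, $\|\cdot\|_\infty$ is the largest absolute entry and $\|\cdot\|_1$ is the sum of the absolute entries. The subvector of $x$ indexed by $J$ is $x_J$, and $m(z)=\max\{0,z_1,\dots,z_p\}$ for $z\in\R^p$. We write $P^*$ and $E^*$ for probability and expectation given the sample, and $d_{\rm Pr}$ for the Prohorov distance induced by $\|\cdot\|_\infty$. For real random variables $U,U'$ and $\delta>0$, let
\[
\dd_\delta(U,U')=\sup_{t\in\R}\max\{P(U>t+\delta)-P(U'>t),\ P(U'>t+\delta)-P(U>t)\}.
\]
In $\dd^*_\delta$, the law of the first argument is taken conditionally on the sample. Unless stated otherwise, $C$ is a universal constant that may change between occurrences.

\section{Motivating examples}\label{sec:ex}

\begin{example}[A lottery that harms no group]
An experiment compares $d$ policies with a control in $p$ subpopulations, and $A_{ij}$ is the average effect of policy $j$ on group $i$. Some lottery over policies harms no group exactly when $A\eta\ge0$ for some $\eta$ in the unit simplex. Both dimensions can be large. Even for $p=1$ and $d=2$, GM point out that the Hoffman constant is unbounded near $A=0$.
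\end{example}

\begin{example}[Weak instruments]
In the framework of \citet{MST}, hypotheses about average treatment effects have the form \eqref{eq:null}, with $A$ depending on propensity scores. GM verify their condition on $A$ by bounding the first stage away from zero. Our result uses only the normal approximation to the estimated coefficients.
\end{example}

\section{Testing procedure}\label{sec:test}

Put $M=M(Q)=[-A(Q)\ \ b(Q)]$ and
\[
X=\cX\times\{1\},\qquad \cK=\{(u,s)\in\R^{d}\times\R\mid s\ge0,\ sb^k\le A^ku\}.
\]
A \emph{solution} is a point $x\in X$ with $Mx\le0$. The cone $\cK$ contains $X$. If $x\in X$ and $y\in\cK$, then $x+y=cx'$ for some $c\ge1$ and $x'\in X$.

Let $J$ index the last column of $M$ and every column that has an estimated entry. Given an estimator $\hat M$, let $\zeta=\sqrt N(\hat M-M)$, and let $\zeta^*$ be a bootstrap version of $\zeta$. Both vanish outside the columns $J$. Let $\hat\omega_i>0$ be row weights. They may be constants or, as in GM, the largest estimated standard deviation in row $i$. Set
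\[
\hat m(z)=m(z_1/\hat\omega_1,\dots,z_p/\hat\omega_p),\qquad \hat T_N=\min_{x\in X}\hat m(\hat Mx),
\]
and let $\hat x$ be a minimizer. With GM's weights, $\hat T_N$ is their statistic in its dual form. Ties in all programs are broken by a fixed measurable rule.

The test has two positive tuning parameters, $\kappa=\kappa_N$ and $\tau=\tau_N$. With $\epsilon=\kappa/\sqrt N$, define
\begin{equation}\label{eq:Fhat}
\hat F(z)=\min_{y\in\cK}\{\hat m(z+\hat My)+\epsilon\|y\|_1\}.
\end{equation}
This measures the part of a residual vector $z$ that cannot be removed by a moderate change of $x$. By the property of $\cK$ noted above,
\begin{equation}\label{eq:Tid}
\sqrt N\hat T_N=\min_{x\in X}\hat F(\sqrt N\hat Mx).
\end{equation}

If we knew a solution $x$, we would compare $\hat F(\sqrt N\hat Mx)$ with $\hat F(\zeta^*x)$. Searching over $x$ is awkward, because $x\mapsto\hat F(\zeta^*x)$ may have exponentially many linear pieces. We therefore use two upper bounds that have few pieces. Let $y^*$ attain the minimum in \eqref{eq:Fhat} at $z=\zeta^*\hat x$. Let $J_+$ be the set of $j\in J$ for which $x_j\ge0$ throughout $X$. Define
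\begin{align*}
u^*(x)&=\hat m(\zeta^*x+\hat My^*)+\epsilon\|y^*\|_1,\\
s^*(x)&=\max\{\hat m(\zeta^*x),\ \hat m(-\zeta^*x),\ \nu(x)\},\qquad
\nu(x)=\max\Big\{\|x_J\|_\infty,\ \sum_{j\in J_+}x_j\Big\}.
\end{align*}
Both $u^*(x)$ and $s^*(x)$ are at least $\hat F(\zeta^*x)$, and $u^*(\hat x)=\hat F(\zeta^*\hat x)$. On $X$ we have $1\le\nu(x)\le\|x_J\|_1$.

Let $\cE^*$ be the event that some $x\in X$ satisfies both
\begin{align}
\hat F(\sqrt N\hat Mx)&\le\min\{u^*(x),s^*(x)\}+\tau s^*(x),\label{eq:a}\\
\hat m(\sqrt N\hat Mx)&\le\kappa s^*(x).\label{eq:b}
\end{align}
The test rejects $H_0$ at level $\alpha$ when
\[
\hat\pi_N:=P^*(\cE^*)\le\alpha .
\]

\begin{remark}[Computation]
The function $u^*$ is a maximum of $p+1$ affine functions, and $s^*$ is a maximum of $2p+2|J|+1$ linear functions. The right sides of \eqref{eq:a} and \eqref{eq:b} are nondecreasing in $u^*$ and $s^*$. Hence $\cE^*$ occurs if and only if the two inequalities can be met after $u^*$ and $s^*$ are each replaced by one of their pieces. For each pair of pieces this is a linear feasibility problem in $x$, $y$ and $O(d)$ auxiliary variables. A draw therefore costs $O(p(p+d))$ LPs. When $A$ is known, $u^*$ and $s^*$ are constant on $X$ and two LPs suffice.
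\end{remark}

\section{Uniform asymptotic validity and power}\label{sec:main}

\subsection{Assumptions}
The class $\cQ$, the polyhedron $\cX$ and all dimensions may depend on $N$. Let $\omega_i(Q)>0$ be the quantity that $\hat\omega_i$ estimates. Dividing $\hat\omega_i$ and row $i$ of $M$, $\hat M$ and $\zeta^*$ by $\omega_i(Q)$ changes neither the hypothesis nor the test. We state everything after this rescaling, so that $\omega_i(Q)=1$, and we put
\[
w_N=\max_i\max\{\hat\omega_i,1/\hat\omega_i\}-1.
\]
Only one of the next two assumptions is needed.

\begin{assumption}[Boundedly many estimated coefficients]\label{as:low}
The numbers $p$ and $|J|$ are bounded. There are centered Gaussian matrices $\GG=\GG_Q$, which vanish outside the columns $J$ and have entrywise variances at most one, and a sequence $\delta_N\downarrow0$, such that
\[
\sup_{Q\in\cQ}d_{\rm Pr}(\zeta,\GG)\le\delta_N,\qquad
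\sup_{Q\in\cQ}Q\big(d_{\rm Pr}(\mathcal L^*(\zeta^*),\GG)>\delta_N\text{ or }w_N>\delta_N\big)\to0 .
\]
Here $\mathcal L^*$ is the conditional law. In this case set $B_N=L_N=1$. For $Q\in\cQ_0$, let $x_Q$ be any solution and set $\sigma_Q=\nu(x_Q)$.
\end{assumption}

GM's sampling assumptions (their Assumptions 4.12--4.15) imply Assumption \ref{as:low}. Their Assumptions 4.17 and 4.18, which concern the system itself, have no counterpart in it.

\begin{assumption}[Many estimated coefficients]\label{as:high}
The matrix $\hat M$ is the average of i.i.d.\ matrices $W_1,\dots,W_N$ with mean $M$, and $\zeta^*=N^{-1/2}\sum_ng_n(W_n-\hat M)$ with independent standard normal multipliers $g_n$. Let $L_N=1+\log((p+1)(d+1))$. There are $B_N\ge1$ with $B_N^4L_N=o(N)$, and $\delta_N\downarrow0$, such that:
\begin{enumerate}[i)]
\item For all $Q\in\cQ$, the entries of $W_1$ have variance at most one and $E\|W_1\|_\infty^4\le B_N^4$.
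\item Each $Q\in\cQ_0$ has a solution $x_Q$ with $E\|(W_1-M)x_Q\|_\infty^4\le B_N^4\sigma_Q^4$, where
\[
\sigma_Q=\max\big\{\nu(x_Q),\ \max_i\operatorname{Var}((W_1x_Q)_i)^{1/2}\big\}.
\]
\item $\sup_{Q\in\cQ}Q(w_N>\delta_N)\to0$.
\end{enumerate}
In this case $\GG$ is a centered Gaussian matrix with the covariance of $W_1$.
\end{assumption}

\begin{remark}\label{rem:mom}
Part ii) is a moment condition on standardized residuals and does not limit the size of $x_Q$. Since $\|x_J\|_1\le(1+|J\setminus J_+|)\nu(x)$ on $X$, it follows from part i) after multiplying $B_N$ by $2(1+|J\setminus J_+|)$. So it adds nothing for systems with $\eta\ge0$ or with known $A$. It also holds with $B_N=O(\sqrt{L_N})$ if the residuals, divided by their standard deviations, are uniformly sub-Gaussian. Our proofs use only that $\|x_J\|_\infty\le\nu(x)\le\|x_J\|_1$ on $X$. Taking $\nu(x)=\|x_J\|_1$ thus makes part ii) redundant for every system, but the number of LPs is then exponential in $|J\setminus J_+|$.
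\end{remark}

We consider two tunings:
\begin{align}
&\kappa_N\le\sqrt N,\qquad\tau_N\le1,\qquad\delta_N=o(\tau_N),\qquad\kappa_N\tau_N^3/(B_NL_N)^3\to\infty;\tag{T1}\label{T1}\\
&\kappa_N=\sqrt N,\qquad\tau_N=8/\alpha.\tag{T2}\label{T2}
\end{align}
Under Assumption \ref{as:low}, take any $\kappa_N\to\infty$ with $\kappa_N\le\sqrt N$. Then \eqref{T1} holds for any constant $\tau_N\le1$, and for any $\tau_N$ that vanishes slowly enough.

Under Assumption \ref{as:high}, GM's weights satisfy $w_N=O_P(B_N^2\sqrt{L_N/N})$ by Lemma \ref{lem:max}. For these weights, and for constant weights, the other conditions in \eqref{T1} allow $\delta_N=o(\tau_N)$. One can then meet \eqref{T1} with $\tau_N\to0$ and $\kappa_N=o(\sqrt N)$ whenever $(B_NL_N)^6=o(N)$. For example, $\kappa_N=N^{1/4}$ and $\tau_N=N^{-1/24}$ work if $B_NL_N=O(N^{1/25})$. Tuning \eqref{T2} is conservative and is meant for larger dimensions.

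\subsection{Main results}
We measure the distance of $Q$ from the null by
\[
\rho(Q)=\inf_{x\in X}\frac{m(Mx)}{\|x_J\|_1}.
\]
As in \citet{OP}, this is the infimum of $\|\Xi\|_\infty$ over matrices $\Xi$, supported on the columns $J$, for which $M+\Xi$ has a solution. Indeed, $(M+\Xi)x\le0$ implies $m(Mx)\le\|\Xi\|_\infty\|x_J\|_1$. Conversely, one can take $\Xi_{ij}=-\operatorname{sign}(x_j)m(Mx)/\|x_J\|_1$ for $j\in J$.

The null distribution is described by
\begin{equation}\label{eq:F0}
F_0(z)=\min_{y\in\cK}m(z+My)=\max_{\lambda\in\Delta_0}\lambda^\top z,
\end{equation}
where $\Delta_0$ is the polytope $\{\lambda\in\R^p_+\mid\|\lambda\|_1\le1,\ \lambda^\top My\ge0\text{ for all }y\in\cK\}$. The second equality is LP duality. Under the null, $\Delta_0$ is the projection onto the estimated rows of the set that GM denote by the same symbol.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1/2)$. Suppose that Assumption \ref{as:low} or \ref{as:high} holds with \eqref{T1}, or that Assumption \ref{as:high} holds with \eqref{T2}.
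\begin{enumerate}[i)]
\item The test is uniformly valid:
\[
\limsup_{N\to\infty}\ \sup_{Q\in\cQ_0}Q(\hat\pi_N\le\alpha)\le\alpha .
\]
\item For each $\gamma>0$ there is a constant $C_\gamma$ such that
\[
\liminf_{N\to\infty}\ \inf_{Q\in\cQ:\ \rho(Q)\ge C_\gamma\sqrt{L_N/N}}Q(\hat\pi_N\le\alpha)\ge1-\gamma .
\]
The constant depends only on $\alpha$, $\gamma$ and, under Assumption \ref{as:low}, the bound on $p|J|$.
\item Let \eqref{T1} hold with $\tau_N\to0$ and $\kappa_N=o(\sqrt N)$. Fix a system and a DGP $Q\in\cQ_0$ that do not vary with $N$. Suppose that all solutions have the same subvector $x_J$, and that $Y=F_0(\GG x_Q)$ is not almost surely zero. Then $Q(\hat\pi_N\le\alpha)\to\alpha$. With probability tending to one, the test rejects if and only if $\sqrt N\hat T_N$ exceeds the $(1-\alpha)$ quantile of $Y$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition on $x_J$ in part iii) holds when the solution is unique. It also holds when $A$ is known, since then $x_J=1$. These are the cases in which GM's Theorems 4.19 and 4.9 show that their bootstrap is consistent. In both, our test with their weights agrees with theirs with probability tending to one. The two tests therefore have the same limiting power against every contiguous alternative.
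\end{remark}

\begin{remark}
In the Gaussian model of GM's impossibility result (their Proposition A.1), $\cX=\R^d$ and all entries are estimated. There $\rho(Q)$ is the minimum of $m(Mx)$ over $\{\|x\|_1=1,\ x_{d+1}\ge0\}$. An alternative thus has $\rho(Q)=0$ if and only if $A\eta\ge0$ for some $\eta\ne0$. These are the alternatives against which they show that valid tests have trivial power. By part ii), our test is consistent against all the others.
\end{remark}

The rate in part ii) cannot be improved for any $p$ and $d$.

\begin{proposition}\label{prop:lower}
Let $\cX$ be the unit simplex, let $J$ contain all columns, and take unit weights. Let $\cQ$ consist of all laws under which the last column of $W_1$ is zero and the other entries lie in $\{-1,1\}$. For all $N,p,d$, all $c\in(0,1/5]$ and every test $\phi$,
\[
\inf\big\{E_Q\phi\ \big|\ \rho(Q)\ge c\min\{1,\sqrt{L_N/N}\}\big\}\le\sup_{Q\in\cQ_0}E_Q\phi+5c ,
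\]
where $L_N=1+\log((p+1)(d+1))$.
\end{proposition}

This class meets the moment conditions of Assumption \ref{as:high} with $B_N=1$. In it, a valid test with power tending uniformly to one at every fixed distance from the null exists if and only if $L_N=o(N)$.

Part iii) of Theorem \ref{thm:main} is a special case of the next result, in which the system may grow.

\begin{theorem}\label{thm:exact}
Let $\alpha\in(0,1/2)$, and let Assumption \ref{as:low} or \ref{as:high} hold with \eqref{T1}. Consider $Q=Q_N\in\cQ_0$ and numbers $H_N\ge1$ such that:
\begin{enumerate}[a)]
\item $\|(x-x_Q)_J\|_1\le H_N\,m(Mx)$ for every $x\in X$;
\item for every $z$, the minimum in \eqref{eq:F0} is attained at some $y$ with $\|y\|_1\le H_N\|z\|_\infty$.
\end{enumerate}
Put $Y_N=F_0(\GG x_Q)$ and $a_N=\|(x_Q)_J\|_1(\tau_N\sqrt{L_N}+H_N\epsilon L_N)$. Suppose that $H_N\epsilon\sqrt{L_N}\to0$, that $Y_N$ is not almost surely zero, and that
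\begin{equation}\label{eq:anti}
\sup_{t\ge0}P(t<Y_N\le t+a_N)\to0 .
\end{equation}
Then $Q_N(\hat\pi_N\le\alpha)\to\alpha$. With probability tending to one, the test rejects if and only if $\sqrt N\hat T_N$ exceeds the $(1-\alpha)$ quantile of $Y_N$.
\end{theorem}

These conditions concern exactness only, and the test does not use $H_N$. As an illustration, suppose that $B_N$, $H_N$ and $\|(x_Q)_J\|_1$ are bounded. Suppose also that $\Delta_0\neq\{0\}$ has boundedly many vertices, and that $\lambda^\top\GG x_Q$ has variance bounded away from zero at each nonzero vertex $\lambda$. Then \eqref{eq:anti} holds whenever $a_N\to0$. A suitable tuning gives exact size if $L_N^{11}=o(N)$.

\subsection{Comparison to other approaches}\label{sec:comp}

The test of \citet{CSS} has no tuning parameters and is cheaper than ours, but it relies on a rank stability condition and on fixed dimensions. \citet{FSST} allow growing dimensions for known $A$, with $p$ smaller than $N$.

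\citet{Bai} choose a separating direction on one subsample and test it on the other, checking an inequality at the vertices of a polyhedron. They report that the split tends to cost power relative to GM. Our test needs no rank condition and no vertex enumeration, and it has no first-order loss in the cases of Theorem \ref{thm:main}(iii). We do not claim that our moment conditions nest theirs. Relative to the uniformly valid procedure of \citet{BM}, we drop the known bound on $\eta$ and replace the nonconvex program by LPs.

Our construction borrows from several sources. By duality, $\hat F$ is the support function of a relaxed set of multipliers much like the set $\hat\Delta$ of GM. Re-optimizing locally inside the bootstrap goes back to \citet{BCS} and \citet{KMS}. \citet{BBC} use that idea with many moments, under a polynomial minorant condition. \citet{Loh} proves uniform validity and pointwise exactness for general minimax statistics under a uniform minorant condition, which plays the role of a Hoffman bound. He also shows that the two properties can be incompatible without it. Proposition \ref{prop:imp} below is a statement in the same spirit about local power.

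\section{Conclusion}

Solvability can be tested uniformly, at the minimax rate and by linear programming, without conditions on the geometry of the system. Some limitations remain. Our test solves many more LPs than GM's, and we have not studied it in simulations. It can be conservative when the solutions differ in $x_J$. The distance $\rho$ allows every entry of $M$ in an estimated column to move, so part ii) of Theorem \ref{thm:main} does not exploit known entries inside those columns. Finally, we do not claim that the powers of $L_N$ in \eqref{T1} are optimal.

\appendix

\section{Proofs of the main results and impossibility result}

It suffices to argue along an arbitrary sequence $Q=Q_N$. We write $P$ for the joint law of the sample and the bootstrap draw, and we often drop the index $N$. If an event has $P$-probability $o(1)$, then its $P^*$-probability is $o_P(1)$. By Assumption \ref{as:low}, or by Lemma \ref{lem:max} applied to $W_n-M$,
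\begin{equation}\label{eq:zeta}
\|\zeta\|_\infty+\|\zeta^*\|_\infty+\|\GG\|_\infty=O_P(\sqrt L).
\end{equation}
The population version of $\hat F$ is
\begin{equation}\label{eq:F}
F(z)=\min_{y\in\cK}\{m(z+My)+\epsilon\|y\|_1\}.
\end{equation}
The functions $\hat F$, $F$ and $F_0$ are nonnegative, positively homogeneous and nondecreasing in each coordinate. The last two are $1$-Lipschitz for $\|\cdot\|_\infty$. Since $\|(\hat M-M)y\|_\infty\le(\|\zeta\|_\infty/\kappa)\,\epsilon\|y\|_1$, comparing the objectives in \eqref{eq:Fhat} and \eqref{eq:F} gives
\begin{equation}\label{eq:theta}
\theta^{-1}F\le\hat F\le\theta F,\qquad\theta:=(1+w_N)(1+\|\zeta\|_\infty/\kappa).
\end{equation}
Under \eqref{T1} we have $\kappa\tau/\sqrt L\to\infty$ and $w_N=o_P(\tau)$. Hence $\theta-1=o_P(\tau)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For $Q\in\cQ_0$, put
\[
Z=\zeta x_Q/\sigma_Q,\qquad Z^*=\zeta^*x_Q/\sigma_Q,\qquad G=\GG x_Q/\sigma_Q,\qquad S^*=s^*(x_Q)/\sigma_Q .
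\]
Under Assumption \ref{as:high}, also put $\xi_n=(W_n-M)x_Q/\sigma_Q$. Because $Mx_Q\le0$, we have $\sqrt N\hat Mx_Q\le\sigma_QZ$. Taking $x=x_Q$ in \eqref{eq:a} and \eqref{eq:b} therefore shows that
\begin{equation}\label{eq:incl}
\cE^*\supseteq\{\hat F(Z)\le\hat F(Z^*)+\tau S^*,\ \ \hat m(Z)\le\kappa S^*\}.
\end{equation}
If $\sigma_Q=\nu(x_Q)$, then $S^*\ge1$. Otherwise Assumption \ref{as:high} is in force and some coordinate $i$ of $\xi_n$ has variance one. Its sample variance is $1+O_P(B^2/\sqrt N)$ by Chebyshev's inequality. Thus
\begin{equation}\label{eq:S}
S^*\ge1,\quad\text{or}\quad S^*\ge\frac{|Z_i^*|}{1+w_N}\ \text{ with }Z_i^*\sim N(0,1+o_P(1))\text{ given the sample}.
\end{equation}
In particular $1/S^*=O_P(1)$.

\step1 Assume \eqref{T1}. We show that $\|Z\|_\infty=O_P(\sqrt L)$ and that, for some positive sequence $\delta=o(\tau)$,
\begin{equation}\label{eq:approx}
\dd_\delta(F(Z),F(G))=o(1),\qquad\dd^*_\delta(F(Z^*),F(G))=o_P(1).
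\end{equation}
Under Assumption \ref{as:low}, the map $\zeta\mapsto\zeta x_Q/\sigma_Q$ is $|J|$-Lipschitz on matrices supported on the columns $J$. So $\delta=2|J|\delta_N$ works, by the definition of the Prohorov distance. Under Assumption \ref{as:high}, apply Lemma \ref{lem:max} and Proposition \ref{prop:clt} to the $\xi_n$, with $\delta=\tau\{(BL)^3/(\kappa\tau^3)\}^{1/6}$. Here $\|M\|_\infty\le B$ by Jensen's inequality.

\step2 We prove part i) under \eqref{T1}. On the event $F(Z)\le F(Z^*)+3\delta$, inequality \eqref{eq:theta} and the bound $\hat F(Z^*)\le S^*$ give
\[
\hat F(Z)\le\theta^2\hat F(Z^*)+3\theta\delta\le\hat F(Z^*)+\big(\theta^2-1+3\theta\delta/S^*\big)S^* .
\]
The factor in parentheses is $o_P(\tau)$. Also $\hat m(Z)/S^*=O_P(\sqrt L)=o_P(\kappa)$. By \eqref{eq:incl},
\begin{equation}\label{eq:incl2}
P\big(\{F(Z)\le F(Z^*)+3\delta\}\setminus\cE^*\big)\to0 .
\end{equation}
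Let $R(t)=P(F(Z)\ge t)$. By \eqref{eq:approx}, uniformly in $t$,
\[
P^*(F(Z^*)>t-3\delta)\ge P(F(Z)>t-\delta)-o_P(1)\ge R(t)-o_P(1).
\]
Setting $t=F(Z)$ yields $\hat\pi_N\ge R(F(Z))-o_P(1)$. Whatever the law of $F(Z)$, we have $P(R(F(Z))\le u)\le u$ for all $u\ge0$. Hence $\limsup P(\hat\pi_N\le\alpha)\le\alpha$.

\step3 We prove part i) under \eqref{T2}. Let $\Gamma=E^*\|N^{-1/2}\sum_ng_n\xi_n\|_\infty$ and $\mu=\max\{1,E\Gamma\}$. Symmetrization and $E|g_n|=\sqrt{2/\pi}$ give $E\|Z\|_\infty\le\sqrt{2\pi}\,\mu$.

We bound the variance of $\Gamma$ by the usual self-bounding argument \citep[Chapter 3]{BLM}. Let $\Gamma_{-n}$ be $\Gamma$ with the $n$th summand deleted. Jensen's inequality and the triangle inequality give $0\le\Gamma-\Gamma_{-n}\le\|\xi_n\|_\infty/\sqrt N$. The $N$ sums with one term deleted add up to $N-1$ times the full sum, so $\sum_n(\Gamma-\Gamma_{-n})\le\Gamma$. By the Efron--Stein inequality,
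\[
\operatorname{Var}\Gamma\le E\sum_n(\Gamma-\Gamma_{-n})^2\le N^{-1/2}E\big[\Gamma\max_n\|\xi_n\|_\infty\big]\le(E\Gamma^2)^{1/2}BN^{-1/4}.
\]
As $B^4=o(N)$, it follows that $\Gamma=E\Gamma+o_P(\mu)$. Therefore
\[
E^*\|Z^*\|_\infty\ge\Gamma-\|Z\|_\infty/\sqrt N=E\Gamma-o_P(\mu).
\]

Consider a centered Gaussian vector whose largest coordinate variance is $s^2$. Its sup norm has median at least $0.67s$. By the Gaussian Poincar\'e inequality, the mean and median of the sup norm differ by at most $s$. So the median is at least $0.4$ times the mean. Use this fact when $E\Gamma\ge1$, and use \eqref{eq:S} when $E\Gamma<1$. In both cases $P^*(S^*\ge\mu/3)\ge1/2>\alpha$ with probability tending to one.

For large $N$ we have $\kappa\ge\tau$, so \eqref{eq:incl} and $\hat F\le\hat m$ give $\cE^*\supseteq\{\hat m(Z)\le\tau S^*\}$. By Markov's inequality,
\[
P(\hat\pi_N\le\alpha)\le P(\hat m(Z)>\tau\mu/3)+o(1)\le3\sqrt{2\pi}/\tau+o(1)\le\alpha+o(1).
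\]

\step4 We prove part ii). Let $D=\max\{1,2\|\zeta^*\|_\infty\}$. Under either tuning $\kappa/\sqrt L\to\infty$. So with probability tending to one, $w_N\le1$ and $(1+\tau)D\le\kappa$. On that event $s^*(x)\le D\|x_J\|_1$ for all $x\in X$.

Suppose in addition that $x\in X$ satisfies \eqref{eq:a}. Let $y$ attain $\hat F(\sqrt N\hat Mx)$ and put $x'=x+y/\sqrt N$. Then
\[
\sqrt N\hat m(\hat Mx')+\epsilon\|y\|_1\le(1+\tau)D\|x_J\|_1\le(1+\tau)D\|x'_J\|_1+\epsilon\|y\|_1 .
\]
Cancel the penalty, and recall that $x'$ is a positive multiple of a point of $X$. We obtain
\[
\sqrt N\rho(Q)\le\sqrt N\,m(Mx')/\|x'_J\|_1\le2(1+\tau)D+\|\zeta\|_\infty .
\]
The right side is $O_P(\sqrt L)$ by \eqref{eq:zeta}, with constants that depend only on the quantities listed in the theorem. For $C_\gamma$ large, $\rho(Q)\ge C_\gamma\sqrt{L/N}$ thus implies $\limsup P(\cE^*)\le\alpha\gamma$. Markov's inequality gives $P(\hat\pi_N>\alpha)\le P(\cE^*)/\alpha$, which proves the claim.

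\step5 We deduce part iii) from Theorem \ref{thm:exact}, whose proof uses only Steps 1 and 2. The theorem of \citet{Hoffman} states that the distance from a point to a nonempty polyhedron is at most a constant times the largest constraint violation. The constant depends only on the constraint matrix.

Applied to the solution set, this gives condition a) with a fixed $H$, because all solutions share $x_J$. Applied to the point $0$ and the polyhedron $\{y\in\cK\mid(z+My)_i\le F_0(z)\text{ for all }i\}$, it gives condition b). Thus $H\epsilon\sqrt L\to0$ and $a_N\to0$. By \eqref{eq:F0}, $Y$ is the maximum of finitely many centered Gaussian variables, so it has no atom in $(0,\infty)$. Its distribution function is then uniformly continuous on $[0,\infty)$, and \eqref{eq:anti} holds.
\end{proof}

\begin{remark}
Step 3 uses only parts ii) and iii) of Assumption \ref{as:high} and $B_N^4=o(N)$. Under these conditions, size is controlled with tuning \eqref{T2} for arbitrary $p$ and $d$.
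\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exact}}]
Let $n_0=\|(x_Q)_J\|_1$, $U=F_0(\zeta x_Q)$ and $U^*=F_0(\zeta^*x_Q)$. Condition b) gives $F_0(z)\le F(z)\le F_0(z)+\epsilon H\|z\|_\infty$. Together with \eqref{eq:theta}, this shows that
\begin{equation}\label{eq:FF0}
|F(z)-F_0(z)|+|\hat F(z)-F_0(z)|=O_P(a_N)\quad\text{whenever }\|z\|_\infty=O_P(n_0\sqrt L).
\end{equation}

\step1 Let $\mathcal C$ consist of $\hat x$ and all $x\in X$ that satisfy \eqref{eq:b}. For the latter points, $\hat m(\hat Mx)\le\epsilon s^*(x)$. For the former, $\hat m(\hat M\hat x)\le\hat m(\zeta x_Q)/\sqrt N$. Since $\kappa\to\infty$, \eqref{eq:zeta} gives
\[
m(Mx)\le O_P(\epsilon\sqrt L)\,(\|x_J\|_1+n_0)\quad\text{uniformly over }x\in\mathcal C .
\]
Condition a) and $H\epsilon\sqrt L\to0$ then imply $\sup_{x\in\mathcal C}\|(x-x_Q)_J\|_1=O_P(n_0H\epsilon\sqrt L)$. Hence, uniformly over $\mathcal C$,
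\begin{equation}\label{eq:loc}
\|\zeta(x-x_Q)\|_\infty+\|\zeta^*(x-x_Q)\|_\infty+\tau s^*(x)=O_P(a_N).
\end{equation}
Since $u^*(\hat x)=\hat F(\zeta^*\hat x)$, equations \eqref{eq:FF0} and \eqref{eq:loc} give $u^*(x)=U^*+O_P(a_N)$ uniformly over $\mathcal C$.

\step2 By \eqref{eq:Tid}, $\sqrt N\hat T_N\le\hat F(\zeta x_Q)=U+O_P(a_N)$. Since $\sqrt N\hat x\in\cK$, we also have
\[
\sqrt N\hat T_N\ge\theta^{-1}m(\zeta\hat x+M\sqrt N\hat x)\ge\theta^{-1}F_0(\zeta\hat x)=U-O_P(a_N).
\]
On $\cE^*$, equations \eqref{eq:Tid} and \eqref{eq:a} and Step 1 give $\sqrt N\hat T_N\le U^*+O_P(a_N)$.

Choose $e=e_N$ with $e/a_N\to\infty$ so slowly that \eqref{eq:anti} still holds with $e$ in place of $a_N$. Outside an event of probability $o(1)$,
\begin{equation}\label{eq:sand}
|\sqrt N\hat T_N-U|\le e,\qquad\{U^*>U+e\}\subseteq\cE^*\subseteq\{U^*>U-e\}.
\end{equation}
The first inclusion comes from \eqref{eq:incl2} and \eqref{eq:FF0}.

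\step3 The entrywise variances are at most one, so $\sigma_Q\le n_0$. Equations \eqref{eq:approx} and \eqref{eq:FF0} therefore give $\dd_e(U,Y_N)=o(1)$ and $\dd_e^*(U^*,Y_N)=o_P(1)$. Put $R_N(t)=P(Y_N>t)$. By \eqref{eq:sand},
\[
R_N(U+2e)-o_P(1)\le\hat\pi_N\le R_N(U-2e)+o_P(1).
\]
As $Y_N$ is not almost surely zero, some $\lambda\in\Delta_0$ makes $\lambda^\top\GG x_Q$ nondegenerate. Hence $R_N(0)\ge1/2$. For $u\in(0,1/2)$, let $c(u)$ be the $(1-u)$ quantile of $Y_N$. The choice of $e$ implies that $c(u)/e\to\infty$ and that $R_N(c(u)+ke)\to u$ for each fixed $k\in\R$. In particular $P(U>c(u))\to u$.

Fix a small $\gamma>0$ and ignore events of vanishing probability. If $U>c(\alpha-\gamma)$, then $\hat\pi_N\le\alpha$ and $\sqrt N\hat T_N>c(\alpha)$. If $U\le c(\alpha+\gamma)$, then $\hat\pi_N>\alpha$ and $\sqrt N\hat T_N<c(\alpha)$. These two cases have limiting probabilities $\alpha-\gamma$ and $1-\alpha-\gamma$. Letting $\gamma\downarrow0$ proves both claims.
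\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lower}}]
Let $k=\max\{p,d\}$, so that $L\le3\log(ek)$. Let $t=2c\min\{1,\sqrt{L/N}\}$. Note that $\|x_J\|_1=2$ on $X$. We build the first $d$ columns of $W_1$ from $k$ independent signs.

If $k=p$, use the same vector of signs in every column. Under $Q^0$ all signs have mean zero, so the null holds. Under $Q^j$, sign $j$ has mean $t$ instead, and $\rho(Q^j)=t/2$.

If $k=d$, use the same vector of signs in every row. Under $Q^0$ all signs have mean $t$, so $\rho(Q^0)=t/2$. Under $Q^j$, sign $j$ has mean zero instead, and the $j$th vertex of the simplex solves the system.

In both cases the $k$ likelihood ratios of the sample are independent under $Q^0$. Each has second moment at most $(1+2t^2)^N\le(ek)^{24c^2}$. Since $24c^2\le1$, the chi-squared divergence of the uniform mixture of the $k$ sample laws from the sample law under $Q^0$ is at most
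\[
\frac{(ek)^{24c^2}-1}{k}\le24ec^2 .
\]
The total variation distance is thus at most $\frac12\sqrt{24e}\,c\le5c$, and the claim follows.
\end{proof}

\subsection{Impossibility result}
Let $p=d=1$ and $\cX=[0,1]$. Let the observations be i.i.d.\ bivariate normal with identity covariance and with mean $(A,b)$ in the unit ball. At $A=b=0$, every $\eta\in\cX$ solves the system. Let $\Phi$ be the standard normal distribution function. For $\alpha\in(0,1/2)$, put $z_\alpha=\Phi^{-1}(1-\alpha)$ and $\bar\alpha=1-\Phi(z_\alpha/\sqrt2)$. Then $\bar\alpha>\alpha$; for $\alpha=0.05$ it is about $0.12$.

\begin{proposition}\label{prop:imp}
In this model, GM's test has asymptotic size at least $\bar\alpha$ over the whole null. Moreover, for each $\gamma>0$ there are alternatives contiguous to $A=b=0$ with the following property. GM's test has asymptotic power at least $\bar\alpha-\gamma$ against them, while every test with uniform asymptotic level $\alpha$ on the whole null has asymptotic power at most $\alpha+\gamma$.
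\end{proposition}

\begin{proof}
Take $(A,b)=(h,h+t)/\sqrt N$ with $h>0$ and $t\ge0$. The null holds if and only if $t=0$. GM evaluate their bootstrap at the point of least norm that satisfies the estimated inequality up to a tolerance of larger order than $N^{-1/2}$. With probability tending to one, that point is $\eta=0$. Their bootstrap statistic is then at most $\max\{\zeta_b^*,0\}/\hat\omega_1$, where $\zeta^*_b$ is the bootstrap error in $b$. So their critical value is at most $z_\alpha+o_P(1)$.

On the other hand, $\sqrt N\hat T_N$ converges in law to the positive part of $\min\{h+t+G_b,\ t+G_b-G_A\}$, where $G_A$ and $G_b$ are independent standard normal variables. The asymptotic rejection probability is therefore at least $\bar\alpha-\Phi(z_\alpha-h)$. Taking $t=0$ and $h\to\infty$ gives the first claim.

For the second, take $h$ large and $t=\gamma$. The sample laws at $(h,\gamma)$ and $(h,0)$ are within $\gamma$ in total variation, and the latter satisfies the null.
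\end{proof}

\section{Supporting propositions and lemmas}

In this appendix, $\xi_1,\dots,\xi_N$ are i.i.d.\ centered vectors in $\R^p$ with covariance $V$. We assume $\max_iV_{ii}\le1$ and $E\|\xi_1\|_\infty^4\le B^4$, where $B\ge1$. Let $Z=N^{-1/2}\sum_n\xi_n$ and $G\sim N(0,V)$. Given the sample, let $Z^*\sim N(0,\hat V)$, where $\hat V$ is the sample covariance with divisor $N$.

\begin{proposition}[Gaussian approximation for penalized linear programs]\label{prop:clt}
Let $\cK\subseteq\R^{d+1}$ be any closed convex cone, let $\|M\|_\infty\le B$, and let $\epsilon=\kappa/\sqrt N\in(0,1]$. Define $F$ by \eqref{eq:F} and let $L=1+\log((p+1)(d+1))$. For every $\delta\in(0,1]$,
\[
\dd_\delta(F(Z),F(G))+E\,\dd_\delta^*(F(Z^*),F(G))\le C\left(\frac{(BL)^3}{\kappa\delta^3}\right)^{1/2}.
\]
\end{proposition}

The proof uses two lemmas. The first smooths $F$ on both the primal and the dual side, in the manner of \citet{Nesterov}. Soft maxima are the standard tool for Gaussian approximation of a maximum \citep{CCK}. Here the constraint $y\in\cK$ leaves us without a third derivative. The second lemma is therefore a central limit theorem that needs only two. Its proof is a variant of the martingale embedding method of \citet{EMZ}.

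\begin{lemma}\label{lem:smooth}
In the setting of Proposition \ref{prop:clt}, let $r\ge1$. There is a function $\tilde F\ge F$ with Lipschitz gradient such that $\tilde F(z)\le F(z)+2\delta$ for $\|z\|_\infty\le r$, and
\[
\|\nabla\tilde F\|_1\le1,\qquad\|\nabla^2\tilde F\|_1\le K:=\frac{4BL^2r}{\delta^2\epsilon}\quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
Let $\beta=L/\delta$ and $q=L/(L-1)\in(1,2]$. Define
\[
m_\beta(v)=\frac1\beta\log\Big(1+\sum_{i=1}^pe^{\beta v_i}\Big),\qquad
\chi(y)=\epsilon\|y\|_1+\frac{\delta\epsilon^2}{r^2}\|y\|_q^2\quad\text{for }y\in\cK,
\]
with $\chi=+\infty$ outside $\cK$. Set $\tilde F(z)=\min_y\{m_\beta(z+My)+\chi(y)\}$. We have $m\le m_\beta\le m+\delta$, and a minimizer in \eqref{eq:F} satisfies $\epsilon\|y\|_1\le\|z\|_\infty$. This gives both comparisons with $F$.

For $1<q\le2$, the inequality $\|y+v\|_q^2+\|y-v\|_q^2\ge2\|y\|_q^2+2(q-1)\|v\|_q^2$ holds \citep{BCL}. It says that $\|\cdot\|_q^2$ is strongly convex with modulus $2(q-1)$ for $\|\cdot\|_q$. Since $q-1\ge1/L$ and $\|y\|_1\le e\|y\|_q$, the function $\chi$ is strongly convex for $\|\cdot\|_1$ with modulus $\gamma=2\delta\epsilon^2/(e^2r^2L)$. In particular, the minimizer $y(z)$ is unique.

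Write $v=z+My(z)$ and $\lambda=\nabla m_\beta(v)$. Then $\lambda_i>0$, $\sum_i\lambda_i<1$ and $\log\lambda_i=\beta(v_i-m_\beta(v))$. The convex function $\tilde F$ is touched from above at $z$ by the smooth function $z'\mapsto m_\beta(z'+My(z))+\chi(y(z))$. Hence it is differentiable, with $\nabla\tilde F(z)=\lambda$.

Let $\Delta$ denote differences between the quantities at two values of $z$. The optimality condition $-M^\top\lambda\in\partial\chi(y)$ and strong convexity give
\[
-\Delta\lambda^\top M\Delta y\ge\gamma\|\Delta y\|_1^2 .
\]
Complete each $\lambda$ to a probability vector by adding the coordinate $1-\sum_i\lambda_i$. Then $\beta\Delta\lambda^\top\Delta v$ is the sum of the two Kullback--Leibler divergences between the completed vectors. By Pinsker's inequality,
\[
\Delta\lambda^\top(\Delta z+M\Delta y)\ge\|\Delta\lambda\|_1^2/\beta .
\]
Adding the last two displays yields
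\[
\gamma\|\Delta y\|_1^2\le\|\Delta\lambda\|_1\|\Delta z\|_\infty-\|\Delta\lambda\|_1^2/\beta\le\beta\|\Delta z\|_\infty^2/4 .
\]
Since $e^2<8$, we get $\|\Delta y\|_1\le Lr\|\Delta z\|_\infty/(\delta\epsilon)$. It follows that $\|\Delta v\|_\infty\le2BLr\|\Delta z\|_\infty/(\delta\epsilon)$, and so
\[
|\Delta\log\lambda_i|\le2\beta\|\Delta v\|_\infty\le K\|\Delta z\|_\infty .
\]
Thus each $\lambda_i$ is Lipschitz, and $\sum_j|\partial_j\lambda_i|\le K\lambda_i$ almost everywhere. Summing over $i$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $f:\R^p\to\R$ be bounded, with Lipschitz gradient and $\|\nabla^2f\|_1\le1$ almost everywhere. If $G_1\sim N(0,V_1)$ and $G_2\sim N(0,V_2)$, then
\begin{equation}\label{eq:gc}
|Ef(G_1)-Ef(G_2)|\le\|V_1-V_2\|_\infty/2 .
\end{equation}
Moreover, $|Ef(Z)-Ef(G)|\le CB^2\sqrt{\log(2p)/N}$.
\end{lemma}

\begin{proof}
Mollification preserves the Hessian bound, so we may assume that $f$ has bounded derivatives of all orders. Inequality \eqref{eq:gc} follows by differentiating $Ef(\sqrt tG_1+\sqrt{1-t}\,G_2)$, with $G_1$ and $G_2$ independent, and integrating by parts.

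\step1 Let $h_1,\dots,h_N$ be fixed vectors, let $\varsigma_n$ be independent fair signs, and let $G_h\sim N(0,\sum_nh_nh_n^\top)$. We claim that
\begin{equation}\label{eq:rad}
\Big|Ef\Big(\sum_n\varsigma_nh_n\Big)-Ef(G_h)\Big|\le C\Big(\log(2p)\sum_n\|h_n\|_\infty^4\Big)^{1/2}.
\end{equation}
Let $\mathcal B_n$ be independent Brownian motions, with exit times $T_n$ from $(-1,1)$. The function $\ell(t)=P(T_1>t)$ decays exponentially and integrates to one. Put
\[
S_t=\sum_n\mathcal B_n(t\wedge T_n)h_n,\qquad
\Psi(t,z)=Ef\Big(z+\Big(\int_t^\infty\ell(s)\,ds\Big)^{1/2}G_h\Big).
\]
Then $\Psi(0,0)=Ef(G_h)$, while $E\Psi(t,S_t)\to Ef(\sum_n\varsigma_nh_n)$ as $t\to\infty$. By It\^o's formula, the difference between these two quantities is
\[
\frac12\int_0^\infty E\Big\langle\nabla^2\Psi(t,S_t),\ \sum_n\big(1\{T_n>t\}-\ell(t)\big)h_nh_n^\top\Big\rangle\,dt .
\]
We have $\|\nabla^2\Psi\|_1\le1$. By \eqref{eq:maxineq}, the integrand is at most $C(\log(2p)\,\ell(t)\sum_n\|h_n\|_\infty^4)^{1/2}$ in absolute value. Integrating proves \eqref{eq:rad}.

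\step2 Write $Z_N$ for $Z$. Let $\mathcal R_N$ be the supremum of $|Ef(Z_N)-Ef(G)|$ over all $f$ as in the lemma. A second-order Taylor expansion at zero shows that $\mathcal R_N\le\operatorname{tr}V$ for every $N$.

Take $2N$ independent copies $\xi_n',\xi_n''$ of $\xi_1$, and let $Z_{2N}$ be their normalized sum. The vector $(\xi_n'+\xi_n'')/2+\varsigma_n(\xi_n'-\xi_n'')/2$ has the law of $\xi_1$. Therefore
\[
Z_N\overset{d}{=}\frac{Z_{2N}}{\sqrt2}+\sum_n\varsigma_nh_n,\qquad h_n=\frac{\xi_n'-\xi_n''}{2\sqrt N}.
\]
Here $E\sum_nh_nh_n^\top=V/2$ and $E\sum_n\|h_n\|_\infty^4\le B^4/N$. Condition on the copies, and apply \eqref{eq:rad} and then \eqref{eq:gc} to $f(Z_{2N}/\sqrt2+\cdot)$. Bounding $E\|\sum_nh_nh_n^\top-V/2\|_\infty$ by \eqref{eq:maxineq}, we obtain
\[
|Ef(Z_N)-Ef_1(Z_{2N})|\le CB^2\sqrt{\log(2p)/N},\qquad f_1(z):=Ef\big((z+G)/\sqrt2\big).
\]
Now $\|\nabla^2f_1\|_1\le1/2$ and $Ef_1(G)=Ef(G)$. Hence $\mathcal R_N\le CB^2\sqrt{\log(2p)/N}+\mathcal R_{2N}/2$. Iterating this inequality proves the lemma.
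\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:clt}}]
Let $\vartheta=(BL)^3/(\kappa\delta^3)$. We may assume $\vartheta\le1$, which implies $B^4L\le N$. It suffices to prove the bound for $\dd_{3\delta}$.

Let $r=\sqrt{L/\vartheta}$ and take $\tilde F$ from Lemma \ref{lem:smooth}. Fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $t\in\R$, put $f_t(z)=\psi((\tilde F(z)-t-2\delta)/\delta)$. Then
\[
1\{F(z)>t+3\delta\}\le f_t(z)\le1\{F(z)>t\}+1\{\|z\|_\infty>r\},
\]
and $\|\nabla^2f_t\|_1\le C(\delta^{-2}+K/\delta)\le CK/\delta$. By Lemmas \ref{lem:clt} and \ref{lem:max}, both $\sup_t|Ef_t(Z)-Ef_t(G)|$ and $E\sup_t|E^*f_t(Z^*)-Ef_t(G)|$ are at most
\[
\frac{CK}{\delta}B^2\sqrt{\frac LN}\le\frac{CB^3L^{5/2}r}{\kappa\delta^3}=C\sqrt\vartheta .
\]
By Lemma \ref{lem:max} and Markov's inequality, each of $Z$, $Z^*$ and $G$ has sup norm above $r$ with probability at most $C\sqrt L/r=C\sqrt\vartheta$. Combining these bounds proves the proposition.
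\end{proof}

\begin{remark}[The order of the penalty is sharp up to logarithms]
Let $d$ be a power of two with $N^3\le d<2N^3$, and let $\mathsf H$ be a $d\times d$ Hadamard matrix. Take $p=2d$, $\cK=\R^d\times\R_+$ and $M(u,s)=(-\mathsf Hu,\mathsf Hu)$. Let $\xi_n=\pm(\mathsf He_j,-\mathsf He_j)$, with a uniformly chosen sign and basis vector $e_j$. Then $B=1$, so the approximation holds for fixed $\delta$ when $\kappa/\log^3N\to\infty$.

It fails for $\kappa=1$. Indeed, suppose that $v$ is supported on a set $I$ of size $N$. Then $\|\mathsf H(v-u)\|_\infty\ge\|v-u\|_2\ge\|(v-u)_I\|_1/\sqrt N$, and so $F(\mathsf Hv,-\mathsf Hv)=\|v\|_1/\sqrt N$. With probability tending to one, the $N$ sampled indices are distinct. On that event $F(Z)=1$. In contrast, $F(Z^*)$ has the law of $N^{-1}\sum_n|g_n-\bar g|$, where $\bar g$ is the mean of the multipliers, and this converges to $\sqrt{2/\pi}$.
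\end{remark}

\section{Auxiliary lemma}

Symmetrization and the maximal inequality for sub-Gaussian variables \citep{BLM} give the following standard bound. For independent random vectors $Y_n$ in $\R^k$,
\begin{equation}\label{eq:maxineq}
E\Big\|\sum_n(Y_n-EY_n)\Big\|_\infty^2\le C\log(2k)\,E\max_{i\le k}\sum_nY_{ni}^2 .
\end{equation}

\begin{lemma}\label{lem:max}
Let $\xi_n$, $Z$, $Z^*$ and $G$ be as in Appendix B, but in any dimension $k$. If $\log(2k)\le L$ and $B^4L\le N$, then
\[
E\|\hat V-V\|_\infty\le CB^2\sqrt{L/N},\qquad E\|Z\|_\infty+E\|Z^*\|_\infty+E\|G\|_\infty\le C\sqrt L .
\]
\end{lemma}

\begin{proof}
Let $\tilde V=N^{-1}\sum_n\xi_n\xi_n^\top$. Inequality \eqref{eq:maxineq} gives $E\|\tilde V-V\|_\infty^2\le CB^4L/N$, and hence $E\max_i\tilde V_{ii}\le C$. A second application gives $E\|Z\|_\infty^2\le CL$. The first claim follows because $\hat V=\tilde V-ZZ^\top/N$. The bounds for $G$ and $Z^*$ follow from the Gaussian maximal inequality and $\hat V_{ii}\le\tilde V_{ii}$.
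\end{proof}

\begin{thebibliography}{99}
\bibitem[Bai et~al.(2026)]{Bai} Bai, Y., Ponomarev, K., Santos, A., Shaikh, A.~M., Tabord-Meehan, M., and Torgovitsky, A. (2026). Inference for linear systems with unknown coefficients. arXiv:2604.24904.

\bibitem[Ball et~al.(1994)]{BCL} Ball, K., Carlen, E.~A., and Lieb, E.~H. (1994). Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Inventiones Mathematicae}, 115:463--482.

\bibitem[Belloni et~al.(2018)]{BBC} Belloni, A., Bugni, F., and Chernozhukov, V. (2018). Subvector inference in partially identified models with many moment inequalities. arXiv:1806.11466.

\bibitem[Boucheron et~al.(2013)]{BLM} Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Budanova and Mbakop(2026)]{BM} Budanova, S. and Mbakop, E.~D. (2026). Inference on linear programs via feasibility testing. arXiv:2610.25453.

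\bibitem[Bugni et~al.(2017)]{BCS} Bugni, F.~A., Canay, I.~A., and Shi, X. (2017). Inference for subvectors and other functions of partially identified parameters in moment inequality models. \emph{Quantitative Economics}, 8:1--38.

\bibitem[Chernozhukov et~al.(2013)]{CCK} Chernozhukov, V., Chetverikov, D., and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Annals of Statistics}, 41:2786--2819.

\bibitem[Cox et~al.(2025)]{CSS} Cox, G., Shi, X., and Shimizu, Y. (2025). Testing inequalities linear in nuisance parameters. arXiv:2510.27633.

\bibitem[Eldan et~al.(2020)]{EMZ} Eldan, R., Mikulincer, D., and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Annals of Probability}, 48:2494--2524.

\bibitem[Fang et~al.(2023)]{FSST} Fang, Z., Santos, A., Shaikh, A.~M., and Torgovitsky, A. (2023). Inference for large-scale linear systems with known coefficients. \emph{Econometrica}, 91:299--327.

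\bibitem[Goff and Mbakop(2025)]{GM} Goff, L. and Mbakop, E.~D. (2025). Testing the solvability of systems of linear inequalities. arXiv:2506.06776.

\bibitem[Hoffman(1952)]{Hoffman} Hoffman, A.~J. (1952). On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards}, 49:263--265.

\bibitem[Kaido et~al.(2019)]{KMS} Kaido, H., Molinari, F., and Stoye, J. (2019). Confidence intervals for projections of partially identified parameters. \emph{Econometrica}, 87:1397--1432.

\bibitem[Loh(2026)]{Loh} Loh, I. (2026). Inference under partial identification with minimax test statistics. arXiv:2401.13057, version of November 2026.

\bibitem[Mogstad et~al.(2018)]{MST} Mogstad, M., Santos, A., and Torgovitsky, A. (2018). Using instrumental variables for inference about policy relevant treatment parameters. \emph{Econometrica}, 86:1589--1619.

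\bibitem[Nesterov(2005)]{Nesterov} Nesterov, Y. (2005). Smooth minimization of non-smooth functions. \emph{Mathematical Programming}, 103:127--152.

\bibitem[Oettli and Prager(1964)]{OP} Oettli, W. and Prager, W. (1964). Compatibility of approximate solution of linear equations with given error bounds for coefficients and right-hand sides. \emph{Numerische Mathematik}, 6:405--409.
\end{thebibliography}

\end{document}
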